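\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pS}{{\partial\Sigma}}
\newcommand{\X}{\mathcal P}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\uC}{\underline{\C}}
\newcommand{\uuC}{\underline{\underline{\C}}}
\newcommand{\uuS}{\underline{\underline{\cS}}{}}
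\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\bH}{\boldsymbol H}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}

\title[Gauge theory with corners without regularity assumptions]{Gauge theory with corners: reduction without regularity assumptions and smoothness of flux superselection sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riello and Schiavina reduce a locally Hamiltonian gauge theory on a manifold with boundary in two stages. They assume that the groups and quotients involved are smooth and that the orbits are symplectically closed. We replace these assumptions by three pointwise conditions: the symplectic density is ultralocal and fibrewise nondegenerate, the action is of first order, and one of the fields is a connection.

For any structure group, and with reducible configurations included, the first stage then yields a Hausdorff symplectic Fr\'echet manifold. For compact structure groups we determine the local structure of the fully reduced space, and its symplectic leaves at every flux. In Yang--Mills theory, with or without matter, the leaves are manifolds for all real-analytic fluxes and for an open dense set of smooth fluxes, in every dimension. Counterexamples show that none of the three conditions can be dropped, and that some condition on the flux is needed.
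\end{abstract}

\maketitle

\section{Introduction}

A gauge theory assigns to a compact hypersurface $\Sigma$ a symplectic space of fields $(\X,\omega)$, on which a gauge group $\G$ acts with momentum map $H$. If $\Sigma$ has a boundary, called the corner, then $H=H_\circ+h$ is the sum of a bulk \emph{constraint} and a boundary \emph{flux}. Physical configurations lie in $\C=H_\circ^{-1}(0)$, and their flux need not vanish.

The main theorem of Riello and Schiavina \cite[Theorem 1]{RS} describes $\uuC=\C/\G$ in two stages. Reduction by a normal subgroup $\G_\circ$ gives a symplectic space $\uC$. Reduction by $\underline\G=\G/\G_\circ$ then gives a Poisson space. Its symplectic leaves, the flux superselection sectors, lie over the orbits $\mathcal O_f$ of fluxes. The theorem is conditional on the following assumptions.
\begin{enumerate}[label=(R\arabic*)]
\item $\C$ is a submanifold, over which the isotropy algebras form a vector bundle.
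\item $\G_\circ$ and $\underline\G$ exist as Lie groups.
\item $\C\to\uC$ is a smooth principal bundle.
\item The tangent spaces $V$ to the $\G_\circ$-orbits are symplectically closed: $V^{\omega\omega}=V$.
\item The sectors are manifolds, and the projections onto them are submersions.
\item The tangent spaces to the $\underline\G$-orbits in $\uC$ are symplectically closed.
\end{enumerate}

For a class of theories defined by pointwise conditions, we prove the smoothness of $\C$, (R2)--(R4) and (R6), and we do without the condition on isotropy. Assumption (R5) is harder. The stabiliser of a non-Abelian electric flux is cut out on $\pS$ by algebraic equations whose rank jumps, so elliptic theory provides no slice for it. We prove (R5), on each isotropy type, for analytic and for generic fluxes, and we disprove it for general smooth ones.

\subsection*{Summary of results}

Let $\Sigma$ be compact, connected and oriented, with $\pS\neq\emptyset$. Let $P\to\Sigma$ be a principal bundle whose structure group $G$ is any finite-dimensional Lie group. Let $\G$ be the identity component of its gauge group and $\fG=\Gamma(\Ad P)$. Write $\G_\rel$ for the identity component of $\{g:g|_\pS=1\}$ and $\fG_\rel$ for its Lie algebra.

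Let $\X=\Gamma(\Sigma,E)$, for a fibre bundle $E$, be a weakly equivariant locally Hamiltonian $\G$-space in the sense of \cite{RS}. Thus $\omega=\int\bom$ is invariant, and $H=\int\bH$ satisfies
\[
\omega(\rho\xi,\cdot)=d\langle H,\xi\rangle,\qquad H(\phi\cdot g)=H(\phi)\circ\Ad_g+c(g).
\]
Here $\rho$ is the infinitesimal action, and the cocycle $c(g)$ is a boundary term independent of $\phi$.

\begin{definition}\label{def:type}
The theory is \emph{of connection type} if:
\begin{enumerate}[label=(C\arabic*)]
\item $\bom$ is ultralocal, and nondegenerate on every fibre of $E$;
\item the action comes from a smooth fibrewise action of the $1$-jets of $\G$ on $E$, and $\langle\bH(\phi),\xi\rangle(x)$ depends only on $\phi(x)$ and $j^1_x\xi$;
\item some bundle map $E\to J^1P/G$ induces an equivariant map $\phi\mapsto A(\phi)$ to the connections on $P$.
\end{enumerate}
\end{definition}

From now on $\C$ is any connected component of $H_\circ^{-1}(0)$. The constraint gauge ideal of \cite{RS} is
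\[
\fG_\circ=\{\xi\in\fG:\langle h,\xi\rangle\text{ is constant on }\C\}.
\]
Let $\G_f$ be the stabiliser of a flux $f$ under $f\cdot g=f\circ\Ad_g+c(g)$. For a subgroup $K\subset\G$, with centraliser $\G^K$, put
\[
\cS_{f,K}=\{\phi\in\C:h(\phi)=f,\ \G_\phi=K\},\qquad \cL=\G_f\cap\G^K .
\]
We call the image $\uuS_{f,K}$ of $\cS_{f,K}$ in $\uuC$ a \emph{piece}. Two pieces are equal or disjoint, and those with a given $f$ partition $(\C\cap h^{-1}(\mathcal O_f))/\G$.

\begin{maintheorem}[Reduction with corners]\label{main1}
Consider a theory of connection type.
\begin{enumerate}[label=(\roman*)]
\item $\C$ is a closed submanifold of $\X$. The ideal $\fG_\circ$ integrates to a closed normal Lie subgroup $\G_\circ=\G_\rel\times Z$, where $Z$ is finite-dimensional and central and acts trivially on $\C$. The quotient $\underline\G$ is a locally exponential Fr\'echet Lie group.
\item $\C$ is coisotropic, with characteristic distribution $\rho(\fG_\circ)$. The space $\uC=\C/\G_\circ$ is a Hausdorff symplectic Fr\'echet manifold, and $\C\to\uC$ is a principal $\G_\rel$-bundle.
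\item Up to an additive constant, $h$ descends to a momentum map for $\underline\G$ on $\uC$. The tangent spaces to all $\underline\G$-orbits are symplectically closed.
\end{enumerate}
If $G$ is compact, then moreover:
\begin{enumerate}[label=(\roman*),resume]
\item $\uuC$ is Hausdorff, and is locally the quotient of a Fr\'echet space by a linear action of a compact Lie group. Every nonempty $\cS_{f,K}$ is a submanifold, $\cL$ is a Lie subgroup with Lie algebra $\fL$, and the kernel of $\omega$ on $\cS_{f,K}$ is exactly $\rho(\fL)$.
\item Invariant Hamiltonian functions on invariant open subsets of $\X$ induce Poisson algebras of functions on open subsets of $\uuC$. At $\phi\in\cS_{f,K}$, the set of values of their Hamiltonian vector fields is exactly $T_\phi\cS_{f,K}$.
\end{enumerate}
\end{maintheorem}

In the sense of (iv) and (v), the components of the pieces are the symplectic leaves of $\uuC$, at every flux. It remains to decide when they are manifolds. If $c=0$, we use an invariant inner product and a volume form to regard fluxes as sections of $\Ad P|_\pS$.

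\begin{definition}
A section $f$ of $\Ad P|_\pS$ is \emph{of analytic type} if the following holds near each point, in some smooth coordinates and some smooth trivialisation of $P$. There is a real-analytic $\mathfrak g$-valued function $F$ such that $f(x)$ and $F(x)$ have the same centraliser in $G$ for a dense set of $x$.
\end{definition}

\begin{maintheorem}[Smoothness of the sectors]\label{main2}
Consider a theory of connection type with $G$ compact, and let $f\in h(\C)$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $\fG_f/\fG_\rel$ is finite-dimensional, or
\item $c=0$ and $f$ is of analytic type.
\end{enumerate}
Then each piece, with the quotient topology from $\cS_{f,K}$, is a Hausdorff Fr\'echet manifold. The map $\cS_{f,K}\to\uuS_{f,K}$ is a submersion, along which $\omega$ descends to a symplectic form. In every dimension, the sections of analytic type contain an open dense subset of $\Gamma(\Ad P|_\pS)$.
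\end{maintheorem}

\begin{maintheorem}[Sharpness]\label{main3}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For each of (C1), (C2), (C3), there is a theory satisfying the other two, with smooth constraint set and constant isotropy, in which (R4) fails.
\item In the setting of Theorem \ref{main1}(iv), if some manifold structure makes $\cS_{f,K}\to\uuS_{f,K}$ a submersion, then $\fL$ is complemented in $\fG$. In $SU(2)$ Yang--Mills theory with $\dim\Sigma\ge2$, this fails at irreducible connections for some smooth flux.
\end{enumerate}
\end{maintheorem}

We do not know whether complementedness of $\fL$ is also sufficient. Definition \ref{def:type} does not cover null hypersurfaces, or $BF$ theory with $\dim\Sigma\geq3$.

\subsection*{Literature comparison}

The framework, the ideal $\fG_\circ$ and the descent of the flux are due to \cite{RS}. That paper treats Yang--Mills theory with semisimple group at irreducible connections, and the Abelian case. It anticipates that the first stage stays smooth at reducible connections, and suggests Dirichlet Hodge theory for a proof. Null Yang--Mills theory is treated in \cite{RSnull} and null gravity in \cite{HMRS}, both under regularity assumptions.

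For flat connections with compact group on surfaces with boundary, the reduction goes back to \cite{Don,MW}. Yang--Mills fields with boundary conditions are reduced in \cite{SSB}. Singularities at symmetric fields were analysed in \cite{AMM}, and the sets $\cS_{f,K}$ come from finite-dimensional singular reduction \cite{SL,OR}. Diez and Rudolph \cite{DR20,DR24} develop singular reduction on Fr\'echet manifolds, and our normal forms are in their spirit. Their general theory at a nonzero momentum takes a slice for its stabiliser as input. Theorem \ref{main2} overcomes the absence of such a slice.

The construction of cross-sections in Section \ref{sec:corner} rests on theorems of Malgrange \cite{Mal} and Bierstone--Schwarz \cite{BS}. Its induction is inspired by the approximation arguments of Tougeron \cite{Tou} and Elkik \cite{Elk}. We obtain charts from cross-sections by Pe\l czy\'nski's decomposition method \cite{Pel}. The last counterexample uses Tidten's obstruction to extension operators \cite{Tid}.

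\section{Preliminaries}

\subsection{Infinite-dimensional geometry}

Manifolds are modelled on Fr\'echet spaces, submanifolds on complemented subspaces, and symplectic forms are weak. A submersion is a map that is locally the projection of a product. A Lie subgroup of $\G$ is a subgroup that corresponds under $\exp$, near $1$, to a closed subalgebra. The implicit function theorem is available for finitely many unknowns with Fr\'echet parameters \cite{Glo}.

Let $\mathsf s$ be the space of rapidly decreasing sequences. Recall that $\mathsf s\cong\mathsf s\hat\otimes\mathsf s\cong C^\infty([0,1]^d,\R^k)$ for $d,k\ge1$. By a partition of unity, $\fG$ is isomorphic to a complemented subspace of $\mathsf s$.

\begin{lemma}\label{lem:absorb}
If $\fL$ is a complemented subspace of $\fG$, then $\mathsf s\oplus\fL\cong\mathsf s$.
\end{lemma}
\begin{proof}
Write $\mathsf s\cong\fL\oplus\fL'$. Then $\mathsf s\cong(\mathsf s\hat\otimes\fL)\oplus(\mathsf s\hat\otimes\fL')$. The first summand absorbs $\fL$, because $\mathsf s\cong\R\oplus\mathsf s$.
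\end{proof}

\subsection{Coercive boundary problems}\label{sec:coercive}

Let $\fX$ be a finite sum of copies of $\fG$ and $\fG_\rel$. Let $\fX^\vee$ be the Fr\'echet space of functionals on $\fX$ given by a smooth density on $\Sigma$ and, for each copy of $\fG$, a smooth density on $\pS$. Let $T$ be the space of sections of a Euclidean vector bundle, with $L^2$ product $(\cdot,\cdot)$. A first-order operator $R:\fX\to T$ is \emph{coercive} if
\[
\|x\|_{H^1}\le C(\|Rx\|_{L^2}+\|x\|_{L^2}).
\]

Put $R^\dagger v=(v,R\,\cdot)\in\fX^\vee$. For coercive $R$, the map $R^\dagger R$ is an elliptic boundary problem with Dirichlet and natural boundary conditions \cite{ADN}, \cite[Ch.~6]{Mor}. Its kernel $\ker R$ is finite-dimensional, and its image is the annihilator $(\ker R)^0\subset\fX^\vee$. Hence there is a topological, orthogonal decomposition
\begin{equation}\label{eq:hodge}
T=R\fX\oplus\ker R^\dagger .
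\end{equation}
Let $\Pi_0$ be the projection onto $\ker R^\dagger$. Let $\fm_R$ be the $L^2$-orthogonal complement of $\ker R$ in $\fX$, and let $\Pi$ project $\fX^\vee$ onto $(\ker R)^0$ along the finite-dimensional space $\fm_R^0$.

\begin{lemma}\label{lem:ift}
Let $p$ range over small sections of a vector bundle. Define $\Phi(p,x)\in\fX^\vee$ by
\[
\Phi(p,x)(\eta)=\int_\Sigma a(p,j^1x)\cdot j^1\eta,
\]
where $a$ is a smooth fibre-preserving map. Suppose $\Phi(0,0)=0$ and $\partial_x\Phi(0,0)=R^\dagger R$ with $R$ coercive. Then, for small $p$ and small $y\in(\ker R)^0$, the equation $\Pi\Phi(p,x)=y$ has a unique small solution $x\in\fm_R$, and $x$ is smooth in $(p,y)$.
\end{lemma}
\begin{proof}
After integration by parts, $\Phi$ consists of a quasilinear second-order operator and a first-order boundary operator. For each $k\ge0$ it extends to a smooth map of H\"older spaces
\[
C^{k+1,\alpha}\times C^{k+2,\alpha}\to C^{k,\alpha}(\Sigma)\times C^{k+1,\alpha}(\pS).
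\]
The Banach implicit function theorem solves the equation for $k=0$. Shrink the neighbourhood so that the linearisations remain elliptic and invertible. For smooth $(p,y)$, the solution satisfies a nonlinear elliptic boundary problem with smooth data, since $\ker\Pi$ consists of smooth densities. It is therefore smooth \cite{ADN}.

By linear regularity, the linearisation at such a solution is invertible for every $k$. The implicit function theorem at that solution, together with uniqueness, shows that $x$ is smooth in $(p,y)$ as a map into each $C^{k+2,\alpha}$.
\end{proof}

\subsection{Analytic ideals}

Let $\cR=\R\{x_1,\dots,x_d\}$ be the Noetherian ring of convergent power series. We use three published results.
\begin{enumerate}[label=(A\arabic*)]
\item A prime $\mathfrak p\subset\cR$ of height $b$ contains elements $z_1,\dots,z_b$ that generate $\mathfrak p\cR_{\mathfrak p}$ and have a $b\times b$ Jacobian minor outside $\mathfrak p$ \cite[\S30]{Mat}.
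\item The ring of smooth germs is flat over $\cR$. If $a_1,\dots,a_p$ are analytic on a ball $B$, the ideal $\sum a_iC^\infty(B)$ is closed \cite[Ch.~VI]{Mal}.
\item For such $a_i$, the surjection $C^\infty(B)^p\to\sum a_iC^\infty(B)$ has a continuous linear right inverse \cite{BS}.
\end{enumerate}

\section{Geometric setup: normal forms and slices}\label{sec:setup}

Until Section \ref{sec:examples} the theory is of connection type. By (C2), $H$ takes values in $\fG^\vee$, with bulk part $H_\circ$ and boundary part $h$. Weak equivariance makes $\C$ invariant.

\begin{lemma}\label{lem:proper}
The group $\G_\rel$ acts freely and properly on $\X$. If $G$ is compact, $\G$ acts properly. Evaluation at a point identifies each stabiliser $\G_\phi$ with a closed subgroup of $G$.
\end{lemma}
\begin{proof}
If $\phi\cdot g=\phi'$, then $g$ intertwines the parallel transports of $A(\phi)$ and $A(\phi')$. So $g$ is determined by $\phi$, $\phi'$ and one value $g(x_0)$. It depends continuously on them in the $C^\infty$ topology, as one sees by transporting along rays in a finite chain of convex charts. Thus $g_n$ converges whenever $\phi_n$, $\phi_n\cdot g_n$ and $g_n(x_0)$ do. The groups $\G$ and $\G_\rel$ are closed in the full gauge group, and for $\G_\rel$ we may take $x_0\in\pS$. All claims follow.
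\end{proof}

Fix $\phi_0\in\C$, and put $T=T_{\phi_0}\X$, $\rho=\rho_{\phi_0}$, $\fk=\ker\rho$ and $f=h(\phi_0)$. Let $K=\G_{\phi_0}$ if $G$ is compact, and $K=\{1\}$ otherwise. All auxiliary metrics are chosen $K$-invariant.

A fibrewise exponential map on $E$ gives a $K$-equivariant chart $\Exp:T\to\X$ near $0$. By (C1) and polar decomposition, there are an invariant fibre metric and an invariant orthogonal complex structure $J$ with $\omega_{\phi_0}(v,v')=(Jv,v')$.

By (C3), $|d_A\xi|\le C|\rho\xi|$ pointwise. Hence $\rho$ is coercive, the elements of $\fk$ are parallel, and $\fk\cap\fG_\rel=0$. For any subspace $V\subset T$ we have $V^{\omega\omega}=V^{\perp\perp}$. Therefore \eqref{eq:hodge} gives
\begin{equation}\label{eq:closed}
(\rho\fG_\rel)^{\omega\omega}=\rho\fG_\rel,\qquad(\rho\fG)^{\omega\omega}=\rho\fG .
\end{equation}

For $\fX_1,\fX_2\in\{0,\fG_\rel,\fG\}$, put $\fX=\fX_1\oplus\fX_2$ and
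\[
\Psi(v)=\Big(\big(H(\Exp v)-H(\phi_0)\big)\big|_{\fX_1},\ (v,\rho\,\cdot)\big|_{\fX_2}\Big)\in\fX^\vee .
\]
The first component is a momentum condition and the second is a gauge condition. The map $\Psi$ is $K$-equivariant, and $d\Psi(0)=R^\dagger$ for $R(u,w)=J\rho u+\rho w$.

\begin{proposition}[Normal form]\label{prop:nf}
Suppose that $(\fX_1,\fX_2)\ne(\fG,\fG)$, or that $c=0$. Then $R$ is coercive, and
\[
(\Pi_0,\Pi\Psi):T\to\ker R^\dagger\oplus(\ker R)^0
\]
is a $K$-equivariant local diffeomorphism at $0$. In the first case, $\ker R=(\fk\cap\fX_1)\oplus(\fk\cap\fX_2)$.
\end{proposition}
\begin{proof}
We have $\|R(u,w)\|^2=\|\rho u\|^2+\|\rho w\|^2+2\omega(\rho u,\rho w)$. Since $\C$ is invariant, $\omega(\rho u,\rho w)=\langle dh(\rho w),u\rangle$. This vanishes if $u\in\fG_\rel$ and, by antisymmetry, if $w\in\fG_\rel$.

If $c=0$, it equals $\langle f,[w,u]\rangle$. By the trace inequality this is bounded by $\epsilon\|(u,w)\|_{H^1}^2+C_\epsilon\|(u,w)\|_{L^2}^2$ for every $\epsilon>0$. So $R$ is coercive in both cases, and the kernel is as stated in the first.

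Now apply Lemma \ref{lem:ift} to $\Phi(p,x)=\Psi(p+Rx)$. By \eqref{eq:hodge}, the inverse map is $(p,y)\mapsto p+Rx(p,y)$, with $p\in\ker R^\dagger$.
\end{proof}

\begin{proposition}[Slices]\label{prop:slice}
Let $\mathcal H=\G_\rel$, or let $\mathcal H=\G$ with $G$ compact. Let $\mathfrak H$ be its Lie algebra, $\fm$ the orthogonal complement of $\fk\cap\mathfrak H$ in $\mathfrak H$, and $W=(\rho\mathfrak H)^\perp$.
\begin{enumerate}
\item Every $\phi$ near $\phi_0$ is uniquely $\Exp(\sigma(\phi))\cdot e^{-w(\phi)}$ with small $\sigma(\phi)\in W$ and $w(\phi)\in\fm$. The maps $\sigma$ and $w$ are smooth and $K$-equivariant.
\item If $v,v'\in W$ are small and $\Exp(v)\cdot g=\Exp v'$ with $g\in\mathcal H$, then $g\in K\cap\mathcal H$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), apply Lemma \ref{lem:ift} on $\mathfrak H$ to $\Phi(p,w)=\rho^\dagger\Exp^{-1}(\Exp(p)\cdot e^w)$. Here $\Pi\Phi=\Phi$, and equivariance follows from uniqueness.

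If (2) fails, there are counterexamples $(v_n,v_n',g_n)$ with $v_n,v_n'\to0$. By properness, a subsequence of $g_n$ converges to an element of $K\cap\mathcal H$. By the implicit function theorem for finitely many unknowns, $g_n=k_ne^{-w_n}$ with $k_n\in K\cap\mathcal H$ and $w_n\to0$ in $\fm$. Then $\Exp(v_n\cdot k_n)\cdot e^{-w_n}=\Exp v_n'$. So $w_n=0$ by (1), a contradiction.
\end{proof}

\section{Symplectic reduction with corners}

\subsection{First stage: the constraint}

\begin{proof}[Proof of Theorem \ref{main1}(i)--(iii)]
Proposition \ref{prop:nf} for the pair $(\fG_\rel,0)$ shows that $H_\circ$ is a submersion along $\C$. So $\C$ is a closed submanifold with $T_\phi\C=(\rho_\phi\fG_\rel)^\omega$. By \eqref{eq:closed},
\begin{equation}\label{eq:char}
(T_\phi\C)^\omega=\rho_\phi\fG_\rel\subset T_\phi\C .
\end{equation}

\emph{The ideal.} By \eqref{eq:char}, $\xi\in\fG_\circ$ if and only if $\rho_\phi\xi\in\rho_\phi\fG_\rel$ for all $\phi\in\C$. Equivalently, for each $\phi\in\C$ the section $\xi$ agrees on $\pS$ with some $\chi_\phi\in\ker\rho_\phi$. Since $\chi_\phi$ is parallel, an element of $\fG_\circ$ that vanishes at one boundary point vanishes on $\pS$.

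Let $\xi\in\fG_\circ$ and $x\in\pS$. Choose $\eta\in\fG$ with an arbitrary value at $x$ and vanishing at another boundary point. Since $\fG_\circ$ is an ideal, $[\eta,\xi]$ vanishes on $\pS$. Thus $\xi(x)$ is central, and $\chi_\phi$ is a parallel section of the bundle of centres of $\Ad P$. All principal connections agree on that bundle, so $\chi_\phi$ does not depend on $\phi$. Hence
\[
\fG_\circ=\fG_\rel\oplus\mathfrak z,\qquad \mathfrak z=\bigcap_{\phi\in\C}\ker\rho_\phi,
\]
and $\mathfrak z$ is central.

\emph{The groups.} Let $Z$ be the identity component of $\bigcap_{\phi\in\C}\G_\phi$. By Lemma \ref{lem:proper}, evaluation at a boundary point embeds $Z$ as a closed subgroup of $G$. Its Lie algebra is $\mathfrak z$, so it is central in $\G$. The same evaluation recovers the $Z$-factor of an element of $\G_\rel Z$. Hence $\G_\circ=\G_\rel\times Z$ is a closed normal Lie subgroup.

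Restriction to $\pS$ has a local section, obtained by extending logarithms. So $\G/\G_\rel$ is a covering group of the identity component of the gauge group of $P|_\pS$. The group $\underline\G$ is its quotient by a closed, embedded, finite-dimensional central subgroup. It is therefore a locally exponential Lie group.

\emph{The quotient.} For the pair $(\fG_\rel,\fG_\rel)$, Proposition \ref{prop:nf} shows that $N=\Exp\Psi^{-1}(0)$ is a manifold. By Proposition \ref{prop:slice}, after shrinking $N$, the action maps $N\times\G_\rel$ diffeomorphically onto an open subset of $\C$. These maps make $\C\to\C/\G_\rel=\uC$ a principal bundle. The base is Hausdorff by properness. By \eqref{eq:char}, the invariant form $\omega|_\C$ descends to a symplectic form.

\emph{The residual action.} We saw that $dh(\rho\fG_\rel)=0$ along $\C$. Also, $h-h(\phi_0)$ annihilates $\fG_\circ$ there. So $h-h(\phi_0)$ descends to $\uC$, together with the momentum equation. Finally, put $V=\rho\fG$ and $V_\circ=\rho\fG_\rel$. Both $V$ and $V^\omega$ lie between $V_\circ$ and $V_\circ^\omega$. The double orthogonal of $V/V_\circ$ in $V_\circ^\omega/V_\circ$ is thus $V^{\omega\omega}/V_\circ$, which equals $V/V_\circ$ by \eqref{eq:closed}.
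\end{proof}

\subsection{Second stage: flux superselection}

From here to the end of Section \ref{sec:corner}, $G$ is compact. The symbols $\sigma,w,\fm$ refer to the slice for $\mathcal H=\G$. A superscript $K$ denotes fixed points.

\begin{proof}[Proof of Theorem \ref{main1}(iv)]
Properness makes $\uuC$ Hausdorff. For the pair $(\fG_\rel,\fG)$ we have $\Pi\Psi=\Psi$. So $\Pi_0$ is a $K$-equivariant chart on the intersection of $\C$ with the slice. By Proposition \ref{prop:slice}, $\uuC$ is locally $(\ker R^\dagger)/K$.

If $\phi$ is near $\phi_0$ and fixed by $K$, then $\sigma(\phi)$ and $w(\phi)$ are fixed by $K$. Proposition \ref{prop:slice}(2) then gives $\G_\phi=K$. Thus, near $\phi_0$ and for the pair $(\fG,0)$,
\[
\cS_{f,K}=\Exp\{v\in T^K:\Psi(v)=0\}.
\]
For $\chi\in\fk$, the form $d\langle H,\chi\rangle=\omega(\rho\chi,\cdot)$ vanishes at $K$-fixed points. Integrating along $\Exp(tv)$ gives $\Pi\Psi=\Psi$ on $T^K$. By Proposition \ref{prop:nf}, $\cS_{f,K}$ is a submanifold with
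\begin{equation}\label{eq:tangent}
T_{\phi_0}\cS_{f,K}=T^K\cap(\rho\fG)^\omega .
\end{equation}

Write $f\cdot\xi=dH(\rho\xi)$. Then
\[
f\cdot e^\xi-f=(f\cdot\xi)\circ\int_0^1\Ad_{e^{t\xi}}dt,
\]
and the integral is pointwise invertible for small $\xi$. Hence $\G_f$ and $\cL$ are Lie subgroups, with Lie algebras $\fG_f=\{\xi:f\cdot\xi=0\}$ and $\fL=\fG_f\cap\fG^K$.

Let $v$ lie in the kernel of $\omega$ on \eqref{eq:tangent}. Averaging over $K$ shows that $v$ is $\omega$-orthogonal to all of $(\rho\fG)^\omega$. By \eqref{eq:closed}, $v=\rho\xi$, and by averaging again we may take $\xi\in\fG^K$. Since $dH(v)=0$, we get $\xi\in\fL$. The reverse inclusion is clear from \eqref{eq:tangent}.
\end{proof}

\begin{remark}
If $dH(v)=dH(v')=0$, then $\omega(v+\rho\xi,v'+\rho\eta)=\omega(v,v')+\omega(\rho\xi,\rho\eta)$. The last term is the Kirillov--Kostant--Souriau form $\Omega_{[f]}$ of $\mathcal O_f$. So the form induced on a piece is the one defined in \cite{RS} through $\omega-h^*\Omega_{[f]}$.
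\end{remark}

\begin{proof}[Proof of Theorem \ref{main1}(v)]
A function $F$ is Hamiltonian if $dF=\omega(X_F,\cdot)$ for a smooth vector field $X_F$. The invariant Hamiltonian functions on an invariant open set form a Poisson algebra. For such $F$, the field $X_F$ is invariant and $\omega$-orthogonal to the orbits. So its value at $\phi_0$ lies in \eqref{eq:tangent}. In particular $X_F$ is tangent to $\C$, and the functions vanishing on $\C$ form a Poisson ideal. This gives the bracket on $\uuC$.

Conversely, let $X$ belong to \eqref{eq:tangent}, and put $F(\phi)=(JX,\sigma(\phi))$. Since $X$ is fixed by $K$, Proposition \ref{prop:slice} extends $F$ to an invariant function near the orbit. It suffices to show that $F$ is Hamiltonian near $\phi_0$, with $X_F(\phi_0)=X$.

Differentiating $\sigma(\phi)=\Exp^{-1}(\phi\cdot e^{w(\phi)})$ gives
\[
d\sigma_\phi(v)=B_\phi v+D_\phi\,dw(v).
\]
Here $B_\phi$ is a bundle map and $D_\phi$ is a first-order operator. Their coefficients are smooth pointwise functions of $\phi$ and $j^1w(\phi)$, and $B_{\phi_0}=1$, $D_{\phi_0}=\rho$. Since $JX\perp\rho\fG$, Lemma \ref{lem:ift} gives a smooth map $\phi\mapsto\eta(\phi)\in\fm$, with $\eta(\phi_0)=0$, such that
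\[
(JX-\rho\eta(\phi),D_\phi\xi)=0\qquad\text{for all }\xi\in\fm .
\]
As $d\sigma(v)\perp\rho\fG$ and $dw(v)\in\fm$, it follows that
\[
dF_\phi(v)=(JX-\rho\eta(\phi),B_\phi v).
\]
This expression contains no derivative of $v$ and no boundary term. By (C1) it equals $\omega(X_F,v)$ for a smooth vector field $X_F$, and $X_F(\phi_0)=X$.
\end{proof}

\section{Corner data: flux orbits and smooth sectors}\label{sec:corner}

\subsection{Cross-sections for analytic matrices}

Let $F$ be a real-analytic $N\times N$ matrix function near a closed ball $\bar B$ centred at $0\in\R^d$. For $g$ near $1$ in $C^\infty(\bar B,GL_N)$, put $F'=gFg^{-1}$. Call a map \emph{admissible} if it is smooth in $g$, depends only on $F'$, and takes values in smooth functions or matrices on some smaller concentric ball.

\begin{proposition}\label{prop:matrix}
There is an admissible matrix $X$ with $F'X=XF$, and with $X=1$ at $g=1$.
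\end{proposition}
\begin{proof}
Let $\cE$ be the ring of smooth functions on the current ball. We shrink this ball, and the neighbourhood of $g=1$, finitely many times. In particular, the finitely many analytic germs and identities used below are defined on it. For each ideal $I\subset\cR$ we prove:
\begin{quote}
$(*_I)$ There is an admissible $X$, equal to $1$ at $g=1$, with $F'X\equiv XF$ modulo $I\cE$.
\end{quote}
The proposition is the case $I=0$, and the case $I=\cR$ is trivial. Every ideal contains a power of its radical. By Noetherian induction it suffices to prove $(*_{\fa^k})$ for a proper radical ideal $\fa$ and $k\geq1$, assuming $(*_I)$ whenever $\sqrt I\supsetneq\fa$.

\emph{Step 1: Taylor expansion along $\fa$.} Let $\mathfrak p$ be a minimal prime of $\fa$. By (A1), after renumbering the coordinates, there are $z_1,\dots,z_b$ and $\Delta\notin\mathfrak p$ such that
\[
\fa\cR_\Delta=\mathfrak p\cR_\Delta=(z_1,\dots,z_b)\cR_\Delta
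\]
and $\det(\partial z_i/\partial x_j)_{i,j\le b}$ divides $\Delta$. The subscript denotes inversion of $\Delta$. Let $D_i=\partial/\partial z_i$ in the coordinates $(z,x_{b+1},\dots,x_d)$. These are commuting derivations with coefficients in $\cR_\Delta$. Taylor expansion defines a ring isomorphism
\[
\tau:\cE_\Delta/\fa^k\cE_\Delta\to(\cE_\Delta/\fa\cE_\Delta)[\zeta]/(\zeta)^k,\qquad
\tau u=\sum_{|\alpha|<k}\frac{D^\alpha u}{\alpha!}\zeta^\alpha .
\]
Its inverse is
\[
\lambda(u\zeta^\alpha)=z^\alpha\sum_{|\beta|<k}\frac{(-z)^\beta}{\beta!}D^\beta u .
\]
Indeed, the last sum is multiplicative in $u$ modulo $\fa^k$ and kills the $z_i$, so $\lambda$ is well defined. Its $D_i$-derivatives telescope into $\fa^{k-1}\cE_\Delta$, which gives $\tau\lambda=1$. The binomial formula gives $\lambda\tau=1$. Below we apply these formulas to representatives.

Let $\ell$ be the matrix of $Y\mapsto\tau(F)Y-Y\tau(F)$ in the monomial basis. Its entries lie in $\cR_\Delta$. Let $r$ be its rank over the domain $\cR_\Delta/\fa\cR_\Delta$. Multiplying $\Delta$ by an element outside $\mathfrak p$, we arrange that an $r\times r$ submatrix $\ell_0$ is invertible over $\cR_\Delta$. All $(r+1)$-minors of $\ell$ lie in $\fa\cR_\Delta$.

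\emph{Step 2: the induction hypothesis.} Let $q$ be a large integer. The radical of $I=\fa^k+(\Delta^q)$ strictly contains $\fa$, so $(*_I)$ provides a matrix $X_1$. We may replace $F'$ by the admissible matrix $X_1^{-1}F'X_1$ and $g$ by $X_1^{-1}g$, provided we multiply the final answer by $X_1$ on the left. Then $F'-F$ has entries in $I\cE$. By (A2) and (A3),
\[
F'\equiv F+\Delta^qe\pmod{\fa^k\cE},
\]
where $e$ is admissible and vanishes at the base point.

Write $O(q)$ for an expression $\Delta^{q-q_0}u$, where $u$ is admissible and vanishes at the base point, and $q_0$ does not depend on $q$. A fixed differential operator with coefficients in $\cR_\Delta$ preserves this form, at the cost of increasing $q_0$.

\emph{Step 3: a linear system of constant rank.} Let $\ell'$ be the matrix of $Y\mapsto\tau(F+\Delta^qe)Y-Y\tau(F)$. Then $\ell'-\ell=O(q)$. The identity $F'Y-YF=g[F,g^{-1}Y]$ shows that $\ell'$ and $\ell$ are conjugate over $\cE_\Delta/\fa\cE_\Delta$. Hence all $(r+1)$-minors of $\ell'$ vanish in that ring.

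The submatrix of $\ell'$ corresponding to $\ell_0$ is $\ell_0(1+O(q))$. For large $q$ and near the base point, $1+O(q)$ is an invertible smooth matrix. Also $\ell'(1)=O(q)$, since $\ell(1)=0$. We can therefore solve the $r$ distinguished rows of
\[
\ell'(1+y)=0
\]
by a vector $y=O(q)$ supported in the $r$ distinguished columns. The other rows then hold modulo $\fa\cE_\Delta$, because the $(r+1)$-minors vanish.

Put $X=1+\lambda(y)=1+O(q)$. This is admissible for large $q$. The error
\[
(F+\Delta^qe)X-XF=\Delta^{q-q_0}u
\]
is $O(q)$, and its entries lie in $\fa^k\cE_\Delta$. So some power of $\Delta$ multiplies the entries of $u$ into $\fa^k\cE$.

\emph{Step 4: clearing the denominator.} In $\cR$ we have $(\fa^k:\Delta^{t+1})=(\fa^k:\Delta^t)$ for some $t$ independent of $q$. By coherence this equality holds at every point of a small ball. By flatness and a partition of unity it holds in $\cE$. Hence $\Delta^tu$ has entries in $\fa^k\cE$. Taking $q\ge q_0+t$ proves $(*_{\fa^k})$.
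\end{proof}

\subsection{From cross-sections to charts}

We return to the notation of Section \ref{sec:setup}.

\begin{proposition}\label{prop:split}
Suppose $c=0$, $\dim\pS\ge1$, and $f$ is of analytic type. Then there is a submanifold $M\ni1$ of $\G^K$ such that multiplication $M\times\cL\to\G^K$ is a local diffeomorphism at $(1,1)$.
\end{proposition}
\begin{proof}
All maps in this proof are germs at the base points. Averaging over $K$ is a smooth idempotent endomorphism of $\Ad P$. Its image is a subbundle $\mathfrak c$, with $\fG^K=\Gamma(\mathfrak c)$, and $f$ is a section of $\mathfrak c|_\pS$.

\emph{A cross-section.} Embed $G$ in $O(N)$. Let $\pi$ be the nearest-point projection onto $G$, defined near $G$ in the space of matrices. It satisfies $\pi(aYb)=a\pi(Y)b$ for $a,b\in G$. In particular, $\pi(Y)$ commutes with every element of $G$ or $\mathfrak g$ that commutes with $Y$.

Apply Proposition \ref{prop:matrix} to analytic models $F_i$ of $f$, finitely many of whose smaller balls cover $\pS$. This gives matrices $X_i(g)$ for $g\in\G^K$ near $1$. On an open set, a continuous $G$-valued function centralises $F_i$ if and only if it centralises $f$. Hence $X_i(gl)=X_i(g)$ for small $l\in\cL$. Moreover $g^{-1}X_i$ commutes with $F_i$, so $g^{-1}\pi(X_i)=\pi(g^{-1}X_i)$ commutes with $f$.

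Choose a subordinate partition of unity $\chi_i$, and work in the associated matrix bundle over $\pS$. Set
\[
r_\partial(g)=\pi\Big(\int_Kk\Big(\sum_i\chi_i\,\pi(X_i(g))\Big)k^{-1}dk\Big).
\]
Since $K$ commutes with $g$ and $f$, the section $g^{-1}r_\partial(g)$ commutes with $f$ and with $K$. Extend $\log r_\partial(g)$ to a section of $\mathfrak c$ over $\Sigma$ by a continuous linear operator, and exponentiate. We obtain a smooth germ $r:\G^K\to\G^K$ with
\[
r(1)=1,\qquad r(g)\in g\cL,\qquad r(gl)=r(g).
\]
Let $M$ be its fixed set. Write $\cong$ for a bijection between germs of subsets of Fr\'echet manifolds which, like its inverse, is the restriction of a smooth map. Then
\begin{equation}\label{eq:stable}
M\times\cL\cong\G^K .
\end{equation}
The derivative of $g\mapsto r(g)^{-1}g$ projects $\fG^K$ onto $\fL$. So $\fL$ is complemented in $\fG$.

\emph{A chart.} If $\mathrm{ad}_f$ vanishes on $\mathfrak c|_\pS$, then $M$ is a point. Otherwise choose a closed coordinate cube $Q\subset\pS$ on which its rank is maximal. Over $Q$ we have a splitting $\mathfrak c=\mathfrak q\oplus\ker\mathrm{ad}_f$ into subbundles, with $\mathfrak q\ne0$. By the pointwise inverse function theorem, $g|_Q=e^{\nu(g)}e^{\eta}$ for unique small sections $\nu(g)$ of $\mathfrak q$ and $\eta$ of $\ker\mathrm{ad}_f$. The map $\nu$ is smooth, and $\nu(gl)=\nu(g)$.

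For $\nu\in\Gamma(Q,\mathfrak q)$, let $\epsilon(\nu)\in\G^K$ be the exponential of its image under a continuous linear extension operator. Put $M'=\{m\in M:\nu(m)=0\}$. The maps
\[
m\mapsto\big(\nu(m),\,r(\epsilon(\nu(m))^{-1}m)\big),\qquad(\nu,m')\mapsto r(\epsilon(\nu)m')
\]
are mutually inverse. They give $M\cong\Gamma(Q,\mathfrak q)\times M'\cong\mathsf s\times M'$. By Lemma \ref{lem:absorb} and \eqref{eq:stable},
\[
M\cong\mathsf s\times M'\cong\mathsf s\times M'\times\fL\cong M\times\cL\cong\fG^K .
\]
This is a chart on $M$. In it, \eqref{eq:stable} is a local diffeomorphism of manifolds.
\end{proof}

\begin{lemma}\label{lem:generic}
The sections of $\Ad P|_\pS$ transverse to the stratification by adjoint orbit type form an open dense set, and they are of analytic type.
\end{lemma}
\begin{proof}
Density is Thom's transversality theorem. Openness holds because $\pS$ is compact and the orbit-type stratification is Whitney regular.

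Let $f$ be transverse. In a trivialisation near $x_0$, put $a=f(x_0)$, and let $G_a$ be its centraliser. Split $\mathfrak g_a=\mathfrak g_a^{G_a}\oplus\mathfrak g'$ invariantly. By the slice theorem for the adjoint action, a change of trivialisation gives $f=a+z+y$, with $z(x)\in\mathfrak g_a^{G_a}$ and $y(x)\in\mathfrak g'$ small. The centraliser of $f(x)$ is the stabiliser of $y(x)$ in $G_a$, and the same holds for $F=a+y$.

The stratum through $a$ is given by $y=0$. So transversality says that $y$ is a submersion at $x_0$. In suitable coordinates $y$ is linear, and $F$ is analytic.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

The last assertion is Lemma \ref{lem:generic}. Write $\cS=\cS_{f,K}$. The group $K\cap\G^K$ is central in $\G^K$, lies in $\cL$, and acts trivially on $\cS$. Also $\fL=\fk^K\oplus(\fL\cap\fm)$.

\emph{Reduction to a local statement.} Suppose that at each $\phi_0\in\cS$ we have a pointed manifold $Y$ and smooth germs $p:\cS\to Y$, $s:Y\to\cS$ and $l:\cS\to\cL$, preserving base points, such that
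\begin{equation}\label{eq:local}
p\circ s=\mathrm{id},\qquad\phi=s(p(\phi))\cdot l(\phi),\qquad p(\phi\cdot l')=p(\phi)\quad\text{for small }l'\in\cL .
\end{equation}
Then $(y,\lambda)\mapsto s(y)\cdot e^\lambda$ is a local diffeomorphism $Y\times(\fL\cap\fm)\to\cS$. Its inverse is given by $p$ and the $\fm$-component of $\log l$.

Let $\phi,\phi'\in\cS$ be near $\phi_0$ and in the same $\G$-orbit. The vectors $\sigma(\phi)$ and $\sigma(\phi')$ are fixed by $K$, so they are equal by Proposition \ref{prop:slice}(2). Hence $\phi'=\phi\cdot e^{w(\phi)}e^{-w(\phi')}$, and this small group element lies in $\cL$. So $Y$ injects into $\uuS_{f,K}$.

The piece is the quotient of $\cS$ by the normaliser of $K$ in $\G_f$. The quotient map is therefore open, and the $Y$ are charts. The transition maps have the form $y\mapsto p'(s(y)\cdot g)$, so they are smooth. The piece is Hausdorff because it injects continuously into $\uuC$. Finally, $\ker dp=\rho(\fL)$, which by Theorem \ref{main1}(iv) is the kernel of the closed form $\omega|_\cS$. So this form descends to a symplectic form. It remains to construct \eqref{eq:local}.

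\emph{Case (a).} Apply Proposition \ref{prop:nf} to the pair $(\fG,\fG_\rel)$. As before, $\Pi\Psi=\Psi$ on $T^K$. So $\cS_1=\{\Exp v\in\cS:v\perp\rho\fG_\rel\}$ is a manifold. The slice for $\G_\rel$ gives a smooth retraction $p_1:\cS\to\cS_1$ along small elements of $\G_\rel^K\subset\cL$.

Let $\mathfrak n$ be a complement of $\fG_\rel^K\oplus\fk^K$ in $\fL$. It is finite-dimensional, and $dp_1\circ\rho$ is injective on it. In a chart of $\cS_1$, let $Y$ be a closed linear complement of $dp_1(\rho\mathfrak n)$, and let $s$ be its inclusion. By the implicit function theorem there is a unique small $\xi(\phi)\in\mathfrak n$ such that $p(\phi)=p_1(\phi\cdot e^{\xi(\phi)})$ lies in $Y$.

Restriction to $\pS$ maps $\cL$ locally onto a finite-dimensional group. So small elements of $\cL$ are products of small elements of $\exp\mathfrak n$, $K\cap\G^K$ and $\G_\rel^K$. This gives \eqref{eq:local}.

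\emph{Case (b).} If $\dim\pS=0$, case (a) applies. Otherwise take $M$ from Proposition \ref{prop:split}, and take $\Psi$ for the pair $(\fG,\fG)$. On $T^K\times M$ put
\[
\Theta(v,m)=\Psi(v)-(f\cdot m^{-1}-f,\,0),\qquad Y=\Theta^{-1}(0).
\]
Since $m$ centralises $K$, the map $\Theta$ takes values in $\mathcal F=((\fk\oplus\fk)^0)^K$. Its differential at $(0,1)$ is
\[
(v,\mu)\mapsto\big(dH(v+\rho\mu),\ \rho^\dagger v\big).
\]
The image does not change if $\mu$ ranges over all of $\fG^K=T_1M\oplus\fL$, because $dH(\rho\fL)=0$.

This differential is onto $\mathcal F$. Indeed, let $(y_1,y_2)\in\mathcal F$. By Section \ref{sec:coercive} and averaging, we can solve $dH(v')=y_1$ with $v'\in T^K$, and then $\rho^\dagger\rho\mu=\rho^\dagger v'-y_2$ with $\mu\in\fG^K$. Take $v=v'-\rho\mu$.

By Proposition \ref{prop:nf}, the set $\{\Pi\Theta=0\}$ is a manifold, parametrised by $(\ker R^\dagger)^K\times M$. Since $\ker R\supset\fk\oplus\fk$, the projection $\Pi$ preserves $\mathcal F$. On $\{\Pi\Theta=0\}$, the map $\Theta$ takes values in the finite-dimensional space $\mathcal F\cap\ker\Pi$, and its differential is onto that space. Hence $Y$ is a manifold.

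Put $s(v,m)=\Exp(v)\cdot m$. For $\phi\in\cS$, write $e^{-w(\phi)}=m\,l(\phi)$ with $m\in M$ and $l(\phi)\in\cL$, and put $p(\phi)=(\sigma(\phi),m)$. Suppose $\phi=\Exp(v)\cdot g$ with small $v\in T^K\cap(\rho\fG)^\perp$ and small $g\in\G^K$. Then $\sigma(\phi)=v$, and $e^{-w(\phi)}$ differs from $g$ by an element of $K\cap\G^K\subset\cL$. This gives \eqref{eq:local} and completes the proof.\qed

\section{Applications and counterexamples}\label{sec:examples}

\subsection{Yang--Mills theory}

On a spacelike $\Sigma$ the fields are a connection $A$ and an electric field $\mathsf E$, with $\bom=\mathrm{tr}(\delta\mathsf E\wedge\delta A)$ and $\langle\bH,\xi\rangle=\pm\mathrm{tr}(\mathsf E\wedge d_A\xi)$. This theory is of connection type with $c=0$. It remains so after adding scalar or sigma-model fields and their momenta.

Theorem \ref{main1}(i)--(iii) thus holds on the whole phase space, for every $G$ and $P$. For compact $G$, Theorem \ref{main2} applies to all real-analytic electric fluxes, however their centralisers degenerate, and to generic smooth ones. The $\theta$-deformation considered in \cite{RS} takes the same form in the variable $\mathsf E+\theta F_A$.

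\subsection{Chern--Simons theory}

On a surface, Chern--Simons theory for a nondegenerate invariant form is of connection type, with or without an added Yang--Mills term. This includes three-dimensional $BF$ theory. The flux transforms as a connection on the boundary circles, so $\fG_f/\fG_\rel$ consists of parallel sections. For compact $G$, Theorem \ref{main2}(a) therefore applies to every flux.

\subsection{Proof of Theorem \ref{main3}(i)}

In all three examples $G=\R$.

\emph{Without (C1).} Let $\Sigma$ be a torus with a disc removed. Let $\chi$ be a smooth function vanishing exactly on a nonseparating simple closed curve $\gamma$ in the interior. Take $\bom=\chi\,\delta\mathsf E\wedge\delta A$ and $A\mapsto A+d\xi$. Then $\omega$ is weakly nondegenerate, $\C=\{d(\chi\mathsf E)=0\}$ is a closed linear subspace, and the isotropy is $\R$.

Let $a$ be a closed $1$-form with interior support, Poincar\'e dual to $\gamma$. On $\C$ we have $\int_\Sigma\chi\mathsf E\wedge a=\pm\int_\gamma\chi\mathsf E=0$. So the variation $\delta A=a$ is characteristic. It is not exact, hence not a gauge direction.

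\emph{Without (C2).} On $[0,1]$ take fields $a,b,\chi$ with momenta $\mathsf E,p,p_\chi$. Use the cotangent lift of $a\mapsto a+\xi'$, $b\mapsto b+\chi\xi''$. The isotropy is $\R$, and $\C$ is the connected manifold on which $\mathsf E-(p\chi)'$ is constant. Up to sign,
\[
\langle h,\xi\rangle=\big[(\mathsf E-(p\chi)')\xi+p\chi\xi'\big]_0^1 .
\]
So elements of $\fG_\circ$ satisfy $\xi'(0)=0$. At the zero field, every $\delta a$ of mean zero is characteristic. If $\delta a(0)\neq0$, it does not lie in $\rho(\fG_\circ)$.

\emph{Without (C3).} On $T^2\times[0,1]$ take a scalar $u$ with momentum $p$. Let $u\mapsto u+D\xi$, where $D=\partial_1+\alpha\partial_2$ and $\alpha$ is a Liouville number. The isotropy is $\ker D$, the flux vanishes, and $\fG_\circ=\fG$. The constraint says that $p$ is constant on each torus. The characteristic space consists of all $\delta u$ with mean zero on each torus. By Fourier series, $D\fG$ is a proper dense subspace of it. Here $\uC$ is not even Hausdorff.

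In each example $(\rho\fG_\circ)^\omega=T\C$, so (R4) fails.\qed

\subsection{Proof of Theorem \ref{main3}(ii)}

By Proposition \ref{prop:slice}, a smooth curve through $\phi_0$ in a fibre of $\cS_{f,K}\to\uuS_{f,K}$ is locally $\phi_0\cdot e^{-w(t)}$ with $w(t)\in\fL$. The velocities of such curves form $\rho\fL$. If the map is a submersion, $\rho\fL$ is therefore complemented in $T_{\phi_0}\cS_{f,K}$, and so in $T$. Since $\rho$ embeds $\fm$ topologically and $\fk$ is finite-dimensional, $\fL$ is complemented in $\fG$.

Now take $SU(2)$ Yang--Mills theory on the trivial bundle, and an orthonormal basis $e_1,e_2,e_3$ of $\mathfrak{su}(2)$. In a chart of $\pS$, let $U$ be the union over $j\ge4$ of the open balls with centre $x_j=(2^{-j},0,\dots,0)$ and radius $r_j=e^{-2^j}$. Let $f=\chi e_3$, where $\chi$ is smooth and nonzero exactly on $U$. For an irreducible $A$, Section \ref{sec:coercive} with $R=d_A$ gives a solution of the Gauss constraint with flux $f$. Its stabiliser is central, so $\fL=\fG_f$.

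Suppose there is a continuous projection of $\fG$ with kernel $\fG_f$. Extend $u\in C^\infty(\pS)$ linearly to $\Sigma$, project $ue_1$, and take the $e_1$-component on $\pS$. This defines a continuous linear operator $\Lambda$ on $C^\infty(\pS)$. We have $\Lambda u=u$ on $U$, and $\Lambda u$ depends only on $u|_U$. Choose $m,m'$ with
\[
\|\Lambda u\|_{C^0}\le C\|u\|_{C^m},\qquad\|\Lambda u\|_{C^{2m+2}}\le C\|u\|_{C^{m'}} .
\]

Let $\theta$ be a cutoff equal to $1$ on the unit ball and supported in the ball of radius $2$. For $r_j\le t\le2^{-j-3}$, the functions
\[
u_{j,t}(x)=(x-x_j)_1^{m+1}\,\theta\big((x-x_j)/t\big)
\]
have the same restriction to $U$. So $v_j=\Lambda u_{j,t}$ does not depend on $t$. Taking $t=r_j$ gives $\|v_j\|_{C^0}\le Cr_j$. Taking $t=2^{-j-3}$ gives $\|v_j\|_{C^{2m+2}}\le C2^{jm'}$. By interpolation,
\[
\|v_j\|_{C^{m+1}}^2\le C\,r_j\,2^{jm'}\longrightarrow0 .
\]
This contradicts $\partial_1^{m+1}v_j(x_j)=(m+1)!$.\qed

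\begin{thebibliography}{HMRS26}
\bibitem[ADN64]{ADN} S. Agmon, A. Douglis, L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. 17 (1964).
\bibitem[AMM81]{AMM} J. Arms, J. Marsden, V. Moncrief, \emph{Symmetry and bifurcations of momentum mappings}, Comm. Math. Phys. 78 (1981).
\bibitem[BS83]{BS} E. Bierstone, G. Schwarz, \emph{Continuous linear division and extension of $C^\infty$ functions}, Duke Math. J. 50 (1983).
\bibitem[DR20]{DR20} T. Diez, G. Rudolph, \emph{Singular symplectic cotangent bundle reduction of gauge field theory}, arXiv:1812.04707.
\bibitem[DR24]{DR24} T. Diez, G. Rudolph, \emph{Symplectic reduction in infinite dimensions}, arXiv:2409.05829.
\bibitem[Don92]{Don} S. Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. 8 (1992).
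\bibitem[Elk73]{Elk} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).
\bibitem[Gl\"o06]{Glo} H. Gl\"ockner, \emph{Implicit functions from topological vector spaces to Banach spaces}, Israel J. Math. 155 (2006).
\bibitem[HMRS26]{HMRS} O. Hrytseniak, L. Mrini, A. Riello, M. Schiavina, \emph{Reduction and superselection of General Relativity on a null surface with boundary}, arXiv:2612.10036.
\bibitem[Mal66]{Mal} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.
\bibitem[Mat86]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.
\bibitem[MW98]{MW} E. Meinrenken, C. Woodward, \emph{Hamiltonian loop group actions and Verlinde factorization}, J. Differential Geom. 50 (1998).
\bibitem[Mor66]{Mor} C. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.
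\bibitem[OR04]{OR} J.-P. Ortega, T. Ratiu, \emph{Momentum maps and Hamiltonian reduction}, Birkh\"auser, 2004.
\bibitem[Pe\l60]{Pel} A. Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. 19 (1960).
\bibitem[RS22]{RS} A. Riello, M. Schiavina, \emph{Hamiltonian gauge theory with corners: constraint reduction and flux superselection}, arXiv:2207.00568.
\bibitem[RS23]{RSnull} A. Riello, M. Schiavina, \emph{Null Hamiltonian Yang--Mills theory: soft symmetries and memory as superselection}, arXiv:2303.03531.
\bibitem[SL91]{SL} R. Sjamaar, E. Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. 134 (1991).
\bibitem[\'SSB96]{SSB} J. \'Sniatycki, G. Schwarz, L. Bates, \emph{Yang--Mills and Dirac fields in a bag, constraints and reduction}, Comm. Math. Phys. 176 (1996).
\bibitem[Tid79]{Tid} M. Tidten, \emph{Fortsetzungen von $C^\infty$-Funktionen, welche auf einer abgeschlossenen Menge in $\R^n$ definiert sind}, Manuscripta Math. 27 (1979).
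\bibitem[Tou72]{Tou} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.
\end{thebibliography}

\end{document}
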